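\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dens}{\overline{\mathrm{dens}}}

\begin{document}

\title[Singular points for cone actions]{Singular points for cone actions on product spaces: short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
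Guan and Wu stated upper and lower bounds, both linear in the aperture $\epsilon$, for the Hausdorff dimension of the set of essentially singular points of a cone acting on a product of spaces of lattices. We give a short proof of their upper bound in all cases, and of their lower bound when no factor is $\SL(2,\RR)/\SL(2,\ZZ)$. Both constants are improved. When such a factor is present, we show that the linear lower bound is false for small $\epsilon$, and that the codimension exceeds $\frac12$ by a quantity of exact order $\sqrt\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular matrices and their dimension}
For $m,n\in\NN$, a real $m\times n$ matrix $\theta$ and $t\in\RR$, put
\[
g_t^{(m,n)}=\begin{pmatrix}e^{t/m}I_m&0\\0&e^{-t/n}I_n\end{pmatrix},
\qquad
x_\theta=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix}\ZZ^{m+n}.
\]
Dani \cite{Dani} showed that $\theta$ is singular in Khintchine's sense exactly when $g_t^{(m,n)}x_\theta$ diverges in the space of unimodular lattices as $t\to+\infty$. For $m=n=1$ this means that $\theta$ is rational. In every other case the singular matrices have Hausdorff codimension $\frac{mn}{m+n}$ \cite{Ch11,CC,KKLM,DFSU}. The general formula rests on the covering theorem of Kadyrov, Kleinbock, Lindenstrauss and Margulis, and on the variational principle of Das, Fishman, Simmons and Urba\'nski. These are the only deep results that we shall use.

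\subsection{Divergence on product spaces}
Fix $s\ge2$ and pairs $(m_i,n_i)\in\NN^2$ for $1\le i\le s$. Write
\[
X_i=\SL(m_i+n_i,\RR)/\SL(m_i+n_i,\ZZ),\qquad X=\prod_{i=1}^sX_i,\qquad b_i=\frac{m_in_i}{m_i+n_i}.
\]
We number the factors so that $b_1\le\dots\le b_s$, and set $B=b_2+\dots+b_s$. We call $X_i$ an \emph{$\SL_2$ factor} if $(m_i,n_i)=(1,1)$. Such a factor has $b_i=\frac12$, and any other has $b_i\ge\frac23$.

Let $\RR_+=(0,\infty)$. Each $\ba\in\RR_+^s$ defines a flow $g_{\ba t}=(g^{(m_i,n_i)}_{a_it})_{1\le i\le s}$ on $X$. An, Guan, Marnat and Shi \cite{AGMS} proved that the points with divergent forward trajectory have codimension $b_1$. Cheung \cite{Ch07} had earlier treated products of $\SL_2$ factors with $\ba=(1,\dots,1)$.

\subsection{Cone actions and the main results}
Divergent orbits of cones were studied by Weiss \cite{Weiss}. Their dimension on $X$ is the subject of a recent paper of Guan and Wu \cite{GW}, whose setting we adopt. Fix $\ba\in\RR^s_+$ and $\epsilon\in(0,1)$, and put
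\[
V=\prod_{i=1}^s\Big[\frac{a_i}{1+\epsilon},\frac{a_i}{1-\epsilon}\Big],\qquad
C=\{g_{\ba't}:\ba'\in V,\ t\ge0\},\qquad
\lambda=\frac{1+\epsilon}{1-\epsilon}.
\]
For $I\subseteq\{1,\dots,s\}$, let $\pi_I$ be the projection to the factors indexed by $I$.

\begin{definition}[\cite{GW}]
A point $x\in X$ is \emph{$C$-singular} if the orbit map $C\to X$, $g\mapsto gx$, is proper. For $1\le s'<s$, the set $D^{e,s'}(C,X)$ consists of the $C$-singular points $x$ such that no $\pi_I(x)$ with $\#I=s'$ is $\pi_I(C)$-singular.
\end{definition}

These sets decrease as $s'$ grows. The main results of \cite{GW}, Theorems 1.6 and 1.7, assert that
\begin{align}
\dim D^{e,1}(C,X)&\le\dim X-b_1-\tfrac23\epsilon b_1&&(0<\epsilon<1),\label{E:GWupper}\\
\dim D^{e,s-1}(C,X)&\ge\dim X-b_1-8\epsilon B&&(0<\epsilon<\tfrac1{64}).\label{E:GWlower}
\end{align}
We give short proofs of the following two sharper estimates.

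\begin{theorem}\label{T:upper}
For every $\epsilon\in(0,1)$,
\[
\dim D^{e,1}(C,X)\le\dim X-b_1-\frac{2\epsilon}{1+\epsilon}\,b_2 .
\]
\end{theorem}

\begin{theorem}\label{T:lower}
If $X$ has no $\SL_2$ factor, then for every $\epsilon\in(0,1)$,
\[
\dim D^{e,s-1}(C,X)\ge\dim X-b_1-\frac{4\epsilon}{(1+\epsilon)^2}\,B .
\]
\end{theorem}

The hypothesis on $X$ in Theorem \ref{T:lower} is absent from \cite{GW}. Thus we do not prove \eqref{E:GWlower} in its stated generality. Our third theorem shows that it is false in that generality, and supplies a replacement.

\begin{theorem}\label{T:sl2}
Suppose that $X$ has an $\SL_2$ factor, so that $b_1=\frac12$.
\begin{enumerate}
\item If $\epsilon\le\frac19$, then $\dim D^{e,1}(C,X)\le\dim X-\frac12-\frac12\sqrt\epsilon$.
\item If $\epsilon<\frac1{4B}$, then $\dim D^{e,s-1}(C,X)\ge\dim X-\frac12-2\sqrt{B\epsilon}-2B\epsilon$.
\end{enumerate}
\end{theorem}

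We add four comments on the relation to \cite{GW}.
\begin{enumerate}
\item By Theorem \ref{T:sl2}(1), the bound \eqref{E:GWlower} fails whenever $X$ has an $\SL_2$ factor and $\epsilon<(16B)^{-2}$. For a product of two $\SL_2$ factors this is the whole range $0<\epsilon<\frac1{64}$. So \eqref{E:GWlower} holds throughout its stated range if and only if $X$ has no $\SL_2$ factor.

\item The step that fails is \cite[Lemma 4.10]{GW}, on the existence of standard templates. For $m=n=1$, the third admissibility condition in \cite[Definition 4.8]{GW} forces one of the two prescribed depths to be zero. The geometric reason is that a unimodular planar lattice cannot contain two independent short vectors.

\item In the upper bound, a first passage argument (Section \ref{SS:key}) replaces the five-step proof of \cite[Lemma 3.5]{GW}. No intervals have to be selected and no differential inequality is needed. Rounding to integers replaces the approximation lemmas of \cite[Section 3.3]{GW}.

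\item In the lower bound, we repeat a single block along a geometric progression, where \cite{GW} uses a doubly exponential sequence of times with several auxiliary subdivisions. Divergence then follows from scaling, and the dimension from a geometric series.
\end{enumerate}

\subsection{Sources of the ideas}
The reduction to matrices, the device of running the $i$th factor at speed $b_i$, and the use of product covers are from \cite{AGMS}. Shortening the cusp excursions and measuring them in logarithmic time is from \cite{GW}. First passage arguments are classical, as in F.~Riesz's rising sun lemma.

In the lower bound, one factor stays in the cusp most of the time and the others take turns to cover its returns. This is the scheme of \cite{AGMS,GW}. Return times in geometric progression appear in \cite{Ch07}, and self-similar templates in \cite{DFSU}. Our block is a variant of the standard templates of \cite{DFSU}; in view of comment (2), we verify its properties in full. A square root law like that of Theorem \ref{T:sl2} was found in \cite{DFSU} for very singular matrices.

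\subsection{Organization of the paper}
Section \ref{S:reduction} transfers the problem to matrix tuples. Sections \ref{S:upper} and \ref{S:lower}, which are independent of each other, prove Theorems \ref{T:upper} and \ref{T:lower}. Section \ref{S:sl2} is needed only for Theorem \ref{T:sl2}.

\section{Reduction to matrix tuples}\label{S:reduction}

Let $M_i$ be the space of real $m_i\times n_i$ matrices and let $\bM=\prod_iM_i$. For $\Theta=(\theta_1,\dots,\theta_s)\in\bM$ put $x_\Theta=(x_{\theta_1},\dots,x_{\theta_s})$, and set
\[
D^{e,s'}(C,\bM)=\{\Theta\in\bM:x_\Theta\in D^{e,s'}(C,X)\}.
\]
Recall that nonempty Borel sets satisfy $\dim(Y\times Z)\ge\dim Y+\dim Z$, with equality if $Y$ is a manifold \cite[Theorem 8.10]{Mattila}.

\begin{lemma}\label{L:reduction}
The codimension of $D^{e,s'}(C,X)$ in $X$ equals that of $D^{e,s'}(C,\bM)$ in $\bM$.
\end{lemma}

\begin{proof}
Let $P\subset\prod_i\SL(m_i+n_i,\RR)$ be the group of tuples whose upper right $m_i\times n_i$ blocks vanish. The map $P\times\bM\to X$, $(p,\Theta)\mapsto px_\Theta$, is a local diffeomorphism. It is onto, because a signed permutation of the columns of a basis matrix makes its upper left block invertible. For $p\in P$ the set $\{gpg^{-1}:g\in C\}$ is relatively compact. Hence the preimage of $D^{e,s'}(C,X)$ is $P\times D^{e,s'}(C,\bM)$, and the lemma follows.
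\end{proof}

From now on we work in $\bM$. The lattice $x_\theta$ depends only on the entries of $\theta$ modulo $1$, so for upper bounds we may restrict to the unit cube.

\section{The upper bound}\label{S:upper}

\subsection{Reformulation and deduction of Theorem \ref{T:upper}}
For $\theta\in M_i$ and a compact set $K\subset X_i$, consider the open set
\[
J_i(\theta,K)=\{t>0:g^{(m_i,n_i)}_{b_it}x_\theta\notin K\}.
\]
For an open set $J\subseteq\RR_+$ and $\mu>1$, let
\[
J^\mu=\{t>0:[t,\mu t]\subset J\}.
\]
This operation replaces each component $(u,v)$ of $J$ by the possibly empty interval $(u,v/\mu)$. We write $|E|$ for Lebesgue measure and $\nu_T(E)=\int_{E\cap[1,T]}\mathrm dt/t$.

\begin{lemma}\label{L:log}
Let $x_\Theta$ be $C$-singular and let $K_i\subset X_i$ be compact. Then the sets $J_i=J_i(\theta_i,K_i)$ satisfy
\begin{equation}\label{E:log}
\sum_{i=1}^s\nu_T(J_i^\lambda)\ge\log T-O(1)\qquad(T\ge1).
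\end{equation}
\end{lemma}

\begin{proof}
Put $c_i=a_i/((1+\epsilon)b_i)$, so that $tV=\prod_ib_i[c_it,\lambda c_it]$. If each interval $[c_it,\lambda c_it]$ contains a point outside $J_i$, then $g_{\ba't}x_\Theta\in\prod_iK_i$ for some $\ba'\in V$. This is impossible for large $t$. So the sets $c_i^{-1}J_i^\lambda$ cover a half-line. Dilating a set by $c_i$ changes its $\nu_T$-measure by at most $|\log c_i|$.
\end{proof}

The next lemma converts \eqref{E:log} into a statement about ordinary time averages.

\begin{lemma}\label{L:key}
Let $J_1,\dots,J_s\subset\RR_+$ be open sets satisfying \eqref{E:log}, with every $\RR_+\setminus J_i$ unbounded. Then
\[
\limsup_{T\to\infty}\frac1T\sum_{i=1}^sb_i\,|J_i\cap[0,T]|\ge b_1+(1-\lambda^{-1})b_2 .
\]
\end{lemma}

To pass from time averages to dimension we use the following notion.

\begin{definition}
Let $\rho>0$. A \emph{$\rho$-cost} on $M_i$ is a family of measurable functions $w_\theta:\RR_+\to[0,m_in_i]$, indexed by the unit cube of $M_i$, with the following property. Uniformly in the integers $T\ge1$ and $\tau\ge0$, the set $\{\theta:\int_0^Tw_\theta\ge\tau\}$ can be covered by $O(e^{(m_in_i+\rho)T-\tau})$ balls of radius $e^{-T}$.
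\end{definition}

\begin{lemma}\label{L:cover}
Let $\rho>0$.
\begin{enumerate}
\item For each $i$ there is a compact set $K_i\subset X_i$ such that $b_i\one_{J_i(\theta,K_i)}$ is a $\rho$-cost on $M_i$.
\item Let $w^i$ be a $\rho$-cost on $M_i$ for each $i$, and let $0\le\sigma\le\dim\bM$. Then the set of $\Theta$ in the unit cube with
\[
\limsup_{T\to\infty}\frac1T\sum_{i=1}^s\int_0^Tw^i_{\theta_i}\ge\sigma
\]
has dimension at most $\dim\bM-\sigma+(s+1)\rho$.
\end{enumerate}
\end{lemma}

Lemmas \ref{L:key} and \ref{L:cover} are proved in the next two subsections.

\begin{proof}[Proof of Theorem \ref{T:upper}]
Fix $\rho>0$ and take $K_i$ from Lemma \ref{L:cover}(1). Let $\Theta\in D^{e,1}(C,\bM)$. No $\theta_i$ is singular, so there are compact sets $K_i'\supseteq K_i$ with $\RR_+\setminus J_i(\theta_i,K_i')$ unbounded. By Lemma \ref{L:log}, we may apply Lemma \ref{L:key} to the sets $J_i(\theta_i,K_i')$. Its conclusion then also holds for the larger sets $J_i(\theta_i,K_i)$. Now use Lemma \ref{L:cover}(2) with
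\[
\sigma=b_1+(1-\lambda^{-1})b_2=b_1+\frac{2\epsilon}{1+\epsilon}b_2,
\]
and let $\rho\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{L:key}}\label{SS:key}
Fix $\mu\in(1,\lambda)$ and put
\[
N=\sum_{i=1}^s\one_{J_i^\mu},\qquad Q(T)=\int_1^T(N(t)-1)\frac{\mathrm dt}t .
\]
By \eqref{E:log}, we have $Q(T)\ge\sum_i\nu_T(J_i^\mu\setminus J_i^\lambda)-O(1)$, and some $J_i^\lambda$ is unbounded. The components $(u,v)$ of this $J_i$ are bounded, so infinitely many of them satisfy $1<u<v/\lambda$. Each of these contributes to $J_i^\mu\setminus J_i^\lambda$ the interval $[v/\lambda,v/\mu)$, of logarithmic length $\log(\lambda/\mu)$. Hence $Q(T)\to\infty$.

Let $T$ be the first time at which $Q$ reaches a given positive level. Then $Q(t)<Q(T)$ for $1\le t<T$, and this has two consequences. First, integration by parts gives
\[
\int_1^T(N(t)-1)\dd t=TQ(T)-\int_1^TQ(t)\dd t\ge0 .
\]
Second, there are $t<T$ arbitrarily close to $T$ with $N(t)\ge2$. For such $t$ the interval $[t,\mu t]$ lies in two of the $J_i$, so every point of $(T,\mu T)$ lies in at least two of them. Together these facts give
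\[
\sum_{i=1}^sb_i\,|J_i\cap[0,\mu T]|\ge b_1(T-1)+(b_1+b_2)(\mu-1)T .
\]
Divide by $\mu T$ and let the level, and with it $T$, tend to infinity. The upper limit in the lemma is therefore at least $b_1+(1-\mu^{-1})b_2$. Finally let $\mu\to\lambda$. \qed

\subsection{Proof of Lemma \ref{L:cover}}
We quote \cite[Theorem 1.5]{KKLM} in the continuous-time form of \cite[Corollary 3.7]{AGMS}.

\begin{theorem}[\cite{KKLM}]\label{T:KKLM}
Let $m,n\in\NN$ and $b=\frac{mn}{m+n}$. For every sufficiently large $S$ there is a compact set $K$ of unimodular lattices such that the following holds uniformly in $\ell\in\NN$ and $\delta\in[0,1)$. The set of $m\times n$ matrices $\theta$ in the unit cube with
\[
|\{t\in[0,\ell S]:g_t^{(m,n)}x_\theta\notin K\}|\ge\delta\ell S
\]
can be covered by $O(S^{3\ell}e^{(m+n-\delta)\ell S})$ balls of radius $e^{-\ell S/b}$.
\end{theorem}

Part (1) of the lemma is a restatement of this. Choose $S$ large with $3b_i\log S\le\rho S$, and let $K_i$ be the corresponding compact set. The number $b_i|J_i(\theta,K_i)\cap[0,T]|$ is the time spent outside $K_i$ during $[0,b_iT]$. So we may assume $\tau\le b_iT$, and we apply the theorem with $\ell=\lfloor b_iT/S\rfloor+1$ and $\delta=\tau/(\ell S)$.

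For part (2), put $\gamma=\dim\bM-\sigma+(s+1)\rho$. The costs are bounded, so the upper limit may be taken along integers. Thus, for each $\Theta$ in the set, the integers $\tau_i=\lfloor\int_0^Tw^i_{\theta_i}\rfloor$ have sum at least $(\sigma-\rho)T$ for infinitely many $T\in\NN$. For a given $T$ there are $O(T^s)$ such tuples $(\tau_i)$. For each tuple, the product of the $s$ covers consists of $O(e^{\gamma T})$ sets of diameter $O(e^{-T})$. Since $\sum_TT^se^{(\gamma-\gamma')T}$ converges for every $\gamma'>\gamma$, the Hausdorff--Cantelli lemma bounds the dimension by $\gamma$. \qed

\section{The lower bound}\label{S:lower}

\subsection{Templates and the variational principle}
We recall what we need from \cite[Section 4]{DFSU}; see also \cite[Section 2]{DFSU17}. Fix $m,n\in\NN$, and put $d=m+n$ and $b=mn/d$.

\begin{definition}
An $m\times n$ \emph{template} is a continuous piecewise linear map $\bL=(L_1,\dots,L_d)$ from an interval to $\RR^d$ such that:
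\begin{enumerate}
\item[(T1)] $L_1\le\dots\le L_d$;
\item[(T2)] all slopes of each $L_j$ lie in $[-1/n,1/m]$;
\item[(T3)] on any interval where $L_j<L_{j+1}$ (with $L_{d+1}=+\infty$), the function $L_1+\dots+L_j$ is convex, and each of its slopes is a sum of $j$ entries of the list formed by $m$ copies of $1/m$ and $n$ copies of $-1/n$.
\end{enumerate}
\end{definition}

Away from a discrete set of times, $\bL$ is locally linear and the maximal runs of indices with equal $L_j$ are locally constant. The slopes in a run of length $k$ add up to $k_+/m-k_-/n$ for unique integers $k_\pm\ge0$ with $k_++k_-=k$. Call the first $k_+$ indices of the run \emph{positive} and the others \emph{negative}. In total, $m$ indices are positive and $n$ are negative. Put
\[
\kappa_\bL(t)=\#\{(j,j'):j<j',\ j\text{ negative},\ j'\text{ positive}\}\in[0,mn].
\]
The local contraction rate of \cite{DFSU} is $mn-\kappa_\bL$. Note that $\kappa_\bL=0$ on any interval where $\bL=0$.

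Let $\bh_\theta(t)$ be the vector of logarithms of the successive minima of $g_t^{(m,n)}x_\theta$. Applied to the class of templates at bounded distance from a given one, the variational principle gives the following.

\begin{theorem}[\cite{DFSU}]\label{T:DFSU}
For every template $\bL$ on $[0,\infty)$, the set $\cM(\bL)=\{\theta:\bh_\theta-\bL\text{ is bounded}\}$ is nonempty and satisfies
\[
\dim\cM(\bL)\ge mn-\overline\kappa(\bL),\qquad\text{where}\quad\overline\kappa(\bL)=\limsup_{T\to\infty}\frac1T\int_0^T\kappa_\bL .
\]
\end{theorem}

A \emph{block} is a template on $[0,1]$ that vanishes at both endpoints and has $L_1<0$ on $(0,1)$. Its \emph{copy} on $(u,v)$ is the map $t\mapsto(v-u)\bL(\frac{t-u}{v-u})$. At corresponding times, the copy has the same slopes and the same value of $\kappa$.

\begin{lemma}\label{L:block}
If $(m,n)\ne(1,1)$, then for every $\rho>0$ there is a block $\bL$ with $\int_0^t\kappa_\bL\le bt+\rho$ for all $t\in[0,1]$.
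\end{lemma}

We prove this in Section \ref{SS:block}, after using it.

\subsection{Construction of the templates}\label{SS:construction}
Fix $\mu>\lambda$ and $r>\mu^2$. Set
\[
U_1=\bigcup_{k\ge0}(r^k,r^{k+1}),\qquad
U_i=\bigcup_{\substack{k\ge0\\k\equiv i\ (\mathrm{mod}\ s-1)}}(r^k/\mu,\ \mu r^k)\quad(2\le i\le s).
\]
Choose an $m_i\times n_i$ block for each $i$. Define $\bL^i$ on $[0,\infty)$ to be the copy of this block on each component of $a_iU_i$, and zero elsewhere. All its components vanish at the junctions and their sum is identically zero, so $\bL^i$ is a template.

\begin{lemma}\label{L:product}
We have $\prod_i\cM(\bL^i)\subseteq D^{e,s-1}(C,\bM)$. Consequently,
\[
\dim D^{e,s-1}(C,\bM)\ge\dim\bM-\sum_{i=1}^s\overline\kappa(\bL^i).
\]
\end{lemma}

\begin{proof}
For $t\ge2$ consider the continuous function
\[
f(t)=\max_{\ba'\in V}\,\min_{1\le i\le s}L^i_1(a_i't).
\]
It is negative. Indeed, if $L^1_1(a_1't)=0$, then $a_1't/a_1=r^k$ for some $k\ge0$. For the index $i\ge2$ congruent to $k$ modulo $s-1$ we then have $a_i't/a_i\in[r^k/\lambda,\lambda r^k]\subset U_i$, and so $L^i_1(a_i't)<0$. Moreover $f(r^{s-1}t)=r^{s-1}f(t)$ by construction. Hence $f(t)\to-\infty$. By Mahler's criterion, $x_\Theta$ is $C$-singular for every $\Theta\in\prod_i\cM(\bL^i)$.

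Now fix $j$. There are arbitrarily large $t$ outside $\bigcup_{i\ne j}U_i$: take $t=\mu r^k$ if $j=1$, and $t=r^k$ with $k\equiv j\pmod{s-1}$ if $j\ge2$. At these times $\bL^i(a_it)=0$ for all $i\neq j$. So the projection of $g_{\ba t}x_\Theta$ that omits the $j$th factor lies in a fixed compact set. This proves the inclusion. The dimension bound follows from Theorem \ref{T:DFSU} and the product inequality.
\end{proof}

Write $\dens(E)=\limsup_{T\to\infty}|E\cap[0,T]|/T$. For $0<u<v\le ru$, summing a geometric series up to the right endpoints $vr^k$ gives
\begin{equation}\label{E:density}
\dens\Big(\bigcup_{k\ge0}(ur^k,vr^k)\Big)=\Big(1-\frac uv\Big)\frac r{r-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Use the blocks of Lemma \ref{L:block}. In each $\bL^i$, the copies that begin before time $T$ end before time $rT$. Therefore $\overline\kappa(\bL^i)\le b_i\dens(U_i)+r\rho$, and \eqref{E:density} yields
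\begin{equation}\label{E:kappa}
\overline\kappa(\bL^1)\le b_1+r\rho,\qquad
\overline\kappa(\bL^i)\le b_i(1-\mu^{-2})\frac r{r-1}+r\rho\quad(i\ge2).
\end{equation}
Insert these bounds in Lemma \ref{L:product}. Let $\rho\to0$, and then $r\to\infty$ and $\mu\to\lambda$. Since $1-\lambda^{-2}=4\epsilon/(1+\epsilon)^2$, the theorem follows.
\end{proof}

\subsection{Proof of Lemma \ref{L:block}}\label{SS:block}
Here $d\ge3$, and implied constants depend only on $m$ and $n$. Let $N$ be a large integer and put $\eta=1/N$. On $I=[-n\eta,N+m\eta]$ define
\begin{align*}
\phi&=\min_{0\le l<N}\phi_l,&\phi_l(t)&=\max\Big\{\frac{l-t}n,\frac{t-l-1}m\Big\}-\eta,\\
\psi&=\min_{0<l<N}\psi_l,&\psi_l(t)&=\max\Big\{\frac{l-t}n,\frac{t-l}m\Big\}-\eta,
\end{align*}
where $l$ runs over integers. The graph of $\phi$ is a zigzag, zero at the endpoints of $I$ and negative inside. On $[l,l+1]$ it agrees with $\phi_l$, which falls until $l+n/d$ and then rises. Its only concave corners are at $1,\dots,N-1$. We have $\phi\le\psi$, with equality at these corners. Put
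\[
L_1=\phi,\qquad L_2=\min\Big\{\psi,\frac{-\phi}{d-1}\Big\},\qquad L_3=\dots=L_d=-\frac{L_1+L_2}{d-2}.
\]
Then $\bL$ vanishes at the endpoints of $I$, satisfies (T1), and satisfies (T3) for $j\ne2$.

To treat $j=2$, consider
\[
W=\{L_2<L_3\}=\{\phi+(d-1)\psi<0\}.
\]
Let $t\in W$ and choose $l$ with $\psi(t)=\psi_l(t)$. Then $\phi(t)=\phi_l(t)$ if $t\ge l$, and $\phi(t)=\phi_{l-1}(t)$ if $t\le l$. With $x=|t-l|$, the inequality defining $W$ becomes
\begin{equation}\label{E:W}
\begin{aligned}
(n-1)x<mn\eta\quad&\text{and}\quad x<1/d+m\eta&&\text{if }t\ge l,\\
(m-1)x<mn\eta\quad&\text{and}\quad x<1/d+n\eta&&\text{if }t\le l.
\end{aligned}
\end{equation}
Since $d\ge3$ and $N$ is large, we get $x<\frac12$. So $l$ is constant on each component of $W$, and there $L_1+L_2=\phi_{l-1}+\phi_l$. This function is convex. Its slopes are $-\frac2n$, $\frac1m-\frac1n$ and $\frac2m$, with breaks at $l-m/d$ and $l+n/d$. The slope $\frac2m$ is forbidden only if $m=1$. In that case $n\ge2$, and \eqref{E:W} shows that the component ends before $l+n/d$. The slope $-\frac2n$ is handled symmetrically. This proves (T3).

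Condition (T2) follows as well. On $W$, the slopes $L_1',L_2'$ are two entries of the list in (T3), and $L_3'$ is the mean of the other entries. Off $W$, the slope $L_1'$ is one entry, and $L_2'=\dots=L_d'$ is the mean of the others.

It remains to estimate $\kappa_\bL$. Off $W$ the runs are $\{1\}$ and $\{2,\dots,d\}$, so $\kappa_\bL=m$ where $\phi$ falls and $\kappa_\bL=0$ where $\phi$ rises. By \eqref{E:W}, apart from a set of measure $O(N\eta)=O(1)$, each $t\in W$ is of one of two kinds.
\begin{itemize}
\item We have $n=1$ and $t\in(l,l+1/d)$. Then $\phi$ falls, and $\kappa_\bL\le mn=m$.
\item We have $m=1$ and $t\in(l-1/d,l)$. Then $\phi$ rises, the only positive index is $1$, and $\kappa_\bL=0$.
\end{itemize}
Thus $\kappa_\bL\le m\one_{\{\phi'<0\}}$ outside a set of measure $O(1)$. The function $\phi$ falls on a proportion $n/d$ of each interval $[l,l+1]$. So the integral of $\kappa_\bL$ over an initial segment of $I$ of length $y$ is at most $by+O(1)$. Rescaling $I$ to $[0,1]$ gives a block with error $O(1/N)$, which is at most $\rho$ for large $N$. \qed

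\section{Products with an \texorpdfstring{$\SL_2$}{SL(2)} factor}\label{S:sl2}

In an $\SL_2$ factor, each excursion into the cusp comes from a single rational number, and the whole loss of dimension occurs in the first half of the excursion. That half has more than half of the logarithmic length. This imbalance produces the square root in Theorem \ref{T:sl2}.

\subsection{A cost for real numbers}
Let $X_i$ be an $\SL_2$ factor. Let $K_0\subset X_i$ be the compact set of lattices with no nonzero vector of supremum norm less than $\frac12$. For irrational $\theta\in[0,1]$, the set $J_\theta=J_i(\theta,K_0)$ is the union, over reduced fractions $p/q$ with $q\ge1$, of the intervals
\[
\{t:e^{-t/2}q<\tfrac12,\ \ e^{t/2}|q\theta-p|<\tfrac12\}.
\]
These are pairwise disjoint, since two vectors of norm less than $\frac12$ have determinant less than $1$ in absolute value. So each component $(u,v)$ of $J_\theta$ comes from one fraction, and
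\begin{equation}\label{E:pq}
e^u=4q^2,\qquad|\theta-p/q|=e^{-(u+v)/2}.
\end{equation}
In particular $u>1$. Let $H_\theta$ be the union of the intervals $(u,\frac{u+v}2)$ over the components with $v>\lambda u$. For rational $\theta$ put $H_\theta=\varnothing$.

\begin{lemma}\label{L:sl2cost}
The family $\one_{H_\theta}$ is a $\rho$-cost for every $\rho>0$.
\end{lemma}

\begin{proof}
We may assume $T\ge2$. The left endpoints of the intervals of $H_\theta$ exceed $1$ and increase by factors greater than $\lambda$. So $H_\theta\cap(0,T)$ consists of $O(\log T)$ intervals. Round their endpoints inwards to integers, discarding any interval that degenerates. This gives integers
\[
0=\beta_0\le\alpha_1<\beta_1\le\dots\le\alpha_k<\beta_k\le T,\qquad k=O(\log T).
\]
There are $e^{O(\log^2T)}$ such patterns. If $|H_\theta\cap(0,T)|\ge\tau$, then the pattern of $\theta$ satisfies $\sum_j(\beta_j-\alpha_j)\ge\tau-O(\log T)$.

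Fix such a pattern. By \eqref{E:pq}, for each $j$ the number $\theta$ is within $e^{-\beta_j}$ of a fraction with denominator at most $e^{\alpha_j/2}$. These fractions are $e^{-\alpha_j}$-separated. So at most $5e^{\alpha_j-\beta_{j-1}}$ of them lie within $e^{-\beta_j}$ of a given ball of radius $e^{-\beta_{j-1}}$. Apply this for $j=1,\dots,k$ in turn, starting from $[0,1]$, and then subdivide the resulting balls of radius $e^{-\beta_k}$. The numbers with the given pattern are thereby covered by at most
\[
5^{k+1}\exp\Big(T-\sum_j(\beta_j-\alpha_j)\Big)\le e^{T-\tau+O(\log T)}
\]
balls of radius $e^{-T}$. Summing over the patterns gives $e^{T-\tau+O(\log^2T)}$ balls, which suffices.
\end{proof}

\subsection{Proof of Theorem \ref{T:sl2}(1)}
Put $\sigma=\frac12(1+\sqrt\epsilon)\le\frac23$. Then
\[
2\sigma^2+2(1-\sigma)^2=1+\epsilon\le\lambda^{1/2}\le\lambda^\sigma .
\]
For $z>0$, two applications of the inequality between the arithmetic and geometric means, with weights $\sigma$ and $1-\sigma$, give
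\begin{equation}\label{E:amgm}
\frac{z+1}2\ge\frac{z^\sigma}{(2\sigma)^\sigma(2-2\sigma)^{1-\sigma}}
\ge\frac{z^\sigma}{2\sigma^2+2(1-\sigma)^2}\ge\Big(\frac z\lambda\Big)^\sigma .
\end{equation}

Let $\theta$ be irrational, and let $(u,v)$ be a component of $J_\theta$ with $z=v/u>\lambda$. The sets $H_\theta$ and $J_\theta^\lambda$ meet it in initial segments of logarithmic lengths $\log\frac{z+1}2$ and $\log\frac z\lambda$. By \eqref{E:amgm}, the first length is at least $\sigma$ times the second. Intersecting with $[1,T]$ replaces each length by its minimum with $\max\{0,\log(T/u)\}$, which preserves this inequality because $\sigma\le1$. The other components do not meet $J_\theta^\lambda$. Hence
\begin{equation}\label{E:half}
\nu_T(H_\theta)\ge\sigma\,\nu_T(J_\theta^\lambda).
\end{equation}

Fix $\rho>0$. On each $\SL_2$ factor take $K_i=K_0$ and $w^i_\theta=\one_{H_\theta}$. On every other factor take $K_i$ and $w^i_\theta=b_i\one_{J_i(\theta,K_i)}$ from Lemma \ref{L:cover}(1), and recall that $b_i\ge\frac23\ge\sigma$ there.

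Let $\Theta\in D^{e,1}(C,\bM)$ lie in the unit cube. Its coordinates in the $\SL_2$ factors are not singular, so they are irrational. Put $w=\sum_iw^i_{\theta_i}$. By \eqref{E:half} and Lemma \ref{L:log},
\[
\int_1^Tw(t)\frac{\mathrm dt}t\ge\sigma\sum_{i=1}^s\nu_T\big(J_i(\theta_i,K_i)^\lambda\big)\ge\sigma\log T-O(1).
\]
Let $A(t)=\frac1t\int_0^tw$. Integration by parts shows that the left side equals $\int_1^TA(t)\,\mathrm dt/t+O(1)$. Therefore $\limsup_{t\to\infty}A(t)\ge\sigma$. Apply Lemma \ref{L:cover}(2) and let $\rho\to0$. \qed

\subsection{Proof of Theorem \ref{T:sl2}(2)}
We return to the construction of Section \ref{SS:construction}. On each $\SL_2$ factor use the block $L_1(t)=-L_2(t)=-\min\{t,1-t\}$, for which $\kappa_\bL=\one_{(0,1/2)}$. For such a factor, $\overline\kappa(\bL^i)$ is the upper density of the union of the first halves of the components of $U_i$. So \eqref{E:density} gives
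\[
\overline\kappa(\bL^1)=\frac r{r+1},\qquad
\overline\kappa(\bL^i)\le\frac{\mu^2-1}{\mu^2+1}\cdot\frac r{r-1}\quad(i\ge2,\ b_i=\tfrac12).
\]
On the other factors use Lemma \ref{L:block}, so that the second bound in \eqref{E:kappa} holds. Note that $\frac{\lambda^2-1}{\lambda^2+1}=\frac{2\epsilon}{1+\epsilon^2}<2\epsilon$ and $1-\lambda^{-2}<4\epsilon$. Letting $\rho\to0$ and $\mu\to\lambda$ in Lemma \ref{L:product}, we obtain
\[
\dim\bM-\dim D^{e,s-1}(C,\bM)\le\frac r{r+1}+4B\epsilon\,\frac r{r-1}\qquad\text{for every }r>\lambda^2 .
\]
Put $y=2\sqrt{B\epsilon}<1$ and $r=\frac{1+y}{1-y}$. This choice is allowed, since $y>y^2\ge2\epsilon>\frac{\lambda^2-1}{\lambda^2+1}$. The right side then equals
\[
\frac{(1+y)^2}2=\frac12+2\sqrt{B\epsilon}+2B\epsilon ,
\]
as required. \qed

\end{document}
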